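# Bulk Universality for Separable Covariance Matrices with Arbitrary Populations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove fixed-energy bulk universality for separable covariance matrices $A^{1/2}XBX^{\mathsf T}A^{1/2}$. Here $X$ has independent standardized real entries with light tails, and $A,B$ are arbitrary non-negative definite matrices or trace class operators. The local eigenvalue process converges to $\mathrm{Sine}_1$ once a single explicit quantity $N_*$, computed from the self-consistent equations at the given energy, diverges at a polylogarithmic rate. The conclusion can fail when $N_*$ stays bounded. Nothing else is assumed about the dimensions, norms, condition numbers or eigenvectors of $A$ and $B$, and only two moments of the entries are prescribed. As applications, we obtain universality in the proportional regime at every energy $E$ where the deterministic density satisfies $E\rho_c(E)\ge n^{-1/4+\delta}$, and GOE statistics for the singular values of the Brownian sheet.

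## 1. Introduction

High-dimensional data are often correlated in two directions: across the $p$ measured variables and across the $n$ times of measurement. The simplest model with this feature is the separable one,
$$Y=A^{1/2}XB^{1/2},$$
where $X$ has independent entries and the deterministic matrices $A$ and $B$ carry the spatial and temporal covariances. On the global scale, the spectrum of $YY^{\mathsf T}$ is described by two scalar self-consistent equations [PS, CH].

On finer scales, local laws were proved for $B=I$ in [KY] and for diagonal $A,B$ in [AEK]. Yang [Y] treated non-diagonal populations near the right edge and proved edge universality, and Ding and Yang [DY] located the outliers. Wang and Qin [WQ] recently removed a third-moment condition from the local law and found the fluctuations of the outliers. These last three works concern the top of the spectrum. They assume $p\asymp n$, bounded populations and a regular edge.

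For the remaining eigenvalues, the Wigner–Dyson–Mehta conjecture predicts the statistics of the Gaussian orthogonal ensemble (GOE). This is known for $A=B=I$; see [TV, ESYY]. The theory of correlated Hermitian matrices [EKS] does not cover $Y$, because the linearization of $Y$ has no randomness in its diagonal blocks. Guionnet, Huang and Wang [GHW] overcame a similar difficulty for polynomials in Wigner matrices with scalar coefficients, using the loop equations of [BH]. To our knowledge, bulk universality for general non-diagonal $A$ and $B$ has remained open.

Our first contribution is a proof of the conjecture for arbitrary $A$ and $B$. The large parameter is not the dimension. It is a number $N_*$ which, roughly speaking, counts the eigenvalues in the window where the deterministic density is nearly constant. One criterion therefore covers spikes of any number and size, singular or exponentially ill-conditioned populations, all aspect ratios, and energies close to edges and cusps.

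Our second contribution is universality in infinite dimensions. When $A$ and $B$ are fixed operators with power-law spectra, the singular values of high index of the random compact operator $Y$ have GOE statistics. The Brownian sheet is an example.

The proof follows resolvents along characteristics, as in [HL, SW]. Representing non-Gaussian entries by martingales is an idea of von Soosten and Warzel [SW], who used diffusions and required a positive density. We use jump martingales whose predictable quadratic variation is exactly $t$. This allows discrete entries and makes Green function comparison unnecessary. We then compare two flows driven by the same noise; related estimates for deformed Wigner matrices appear in [CEHK]. The comparison gives a form of quantum unique ergodicity, which compensates for the missing randomness, as in [BEYY, GHW]. Finally, we reduce to a small deformed GOE matrix and apply the theorem of Landon, Sosoe and Yau [LSY].

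Section 2 states the results and the two estimates on flows. These estimates are proved in Sections 3 and 4. Section 5 proves the main theorem, and Section 6 derives the applications.

## 2. Model and Main Results

### 2.1 Separable covariance matrices

Let $p,n\in\mathbb N\cup\{\infty\}$. Let $X=(x_{i\mu})$ be a $p\times n$ array of independent real random variables with
$$\mathbb E x_{i\mu}=0,\qquad \mathbb E x_{i\mu}^2=1 .$$
Let $A$ and $B$ be deterministic, real symmetric, non-negative definite and of finite trace. Then $Y=A^{1/2}XB^{1/2}$ is almost surely Hilbert–Schmidt, with singular values $s_1\ge s_2\ge\cdots$. For finite $n$, the separable covariance matrix $\mathcal Q=YY^{\mathsf T}/n$ has eigenvalues $s_j^2/n$. All objects may depend on a suppressed parameter tending to infinity.

### 2.2 Self-consistent equations and limiting law

**Definition 2.1.** We call $s>0$ a *bulk point* if the system
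$$m_1=-\operatorname{Tr}\frac{A}{s+m_2A},\qquad m_2=-\operatorname{Tr}\frac{B}{s+m_1B}\tag{2.1}$$
has a solution $(m_1,m_2)\in\mathbb C_+^2$. We then set
$$\varrho=-\frac2\pi\operatorname{Im}(m_1m_2),\qquad N=\operatorname{Im}m_1\operatorname{Im}m_2,$$
$$\beta=\Big|1-\operatorname{Tr}\frac{A^2}{(s+m_2A)^2}\operatorname{Tr}\frac{B^2}{(s+m_1B)^2}\Big|,\qquad N_*=N\beta .$$

The number $\varrho$ is the predicted density of singular values per unit of $\log s$. The number $\beta$ is the modulus of the Jacobian of (2.1).

For finite $p,n$, let $m_{1c},m_{2c}$ be the usual self-consistent functions of $\mathcal Q$ and $\rho_c$ its deterministic density, normalized as in [WQ]. The Stieltjes transform of the deterministic law is $-1/z-(n/p)m_{1c}m_{2c}$, and these functions have boundary values on $(0,\infty)$ [CH]. Hence, if $\rho_c(E)>0$, then $s=\sqrt{nE}$ is a bulk point, with $m_a=s\,m_{ac}(E)$ and $\varrho=2pE\rho_c(E)$.

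### 2.3 Main result: bulk universality

We write $\mathrm{Sine}_1$ for the bulk limit of the GOE with unit density. Point processes converge in distribution for the vague topology.

**Theorem 2.2.** *Let $\varepsilon=10^{-6}$, and let $s$ be a bulk point with*
$$N_*\to\infty,\qquad \log N\le N_*^{\varepsilon}.$$
*Suppose that each $x_{i\mu}$ is either Gaussian or bounded by $N_*^\varepsilon$. Then*
$$\sum_{j:\,s_j>s/2}\delta_{\varrho\,(s_j/s-1)}\ \Longrightarrow\ \mathrm{Sine}_1 .\tag{2.2}$$

The condition $N_*\to\infty$ cannot be dropped. For $A=B=I_n$ and $s=2\sqrt n\cos\phi$, one finds $N_*=4n\sin^3\phi\cos\phi$. This is comparable to the predicted number of singular values between $s$ and the nearest edge. When it is bounded, one sees Airy or Bessel statistics. We do not know whether the logarithmic condition is needed.

**Corollary 2.3.** *Let $p\asymp n\to\infty$, and suppose that $\mathbb E|x_{i\mu}|^q\le C_q$ for every $q$. Let $A,B$ be arbitrary, and fix $\delta>0$. If $E\rho_c(E)\ge n^{-1/4+\delta}$, then the points $p\rho_c(E)(\lambda_j(\mathcal Q)-E)$ converge to $\mathrm{Sine}_1$.*

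The value $n^{-1/4}$ is the size of the density on the Pearcey scale near a cusp; see [HHN] for the complex case.

**Corollary 2.4.** *Let $p=n=\infty$, and let the entries be Gaussian or uniformly bounded.*

*(i) Let $A,B$ be fixed, with eigenvalues $\lambda_j(A)\sim c_1j^{-\alpha_1}$ and $\lambda_j(B)\sim c_2j^{-\alpha_2}$, where $c_a>0$ and $\alpha_a>1$. Then (2.2) holds as $s\to0$, with*
$$\varrho\sim\frac{2\sin\pi\vartheta}{\pi}\Big(\frac{c_1c_2C_1^{\alpha_1}C_2^{\alpha_2}}{s^2}\Big)^{\vartheta},\qquad \vartheta=\frac1{\alpha_1+\alpha_2-1},\quad C_a=\frac{\pi/\alpha_a}{\sin(\pi/\alpha_a)} .$$
*In particular, it holds for the integral operator whose kernel is the Brownian sheet on $[0,1]^2$, with $\varrho\sim\frac{\sqrt3}{\pi}(4s)^{-2/3}$.*

*(ii) Let $A=B=\operatorname{diag}(e^{-i/w})_{i\ge1}$ and $s=\sqrt j\,e^{-j/w}$, where $j\to\infty$ and $(\log j)^{2/\varepsilon}\le w=o(j)$. Then (2.2) holds, with $\varrho\sim w$.*

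### 2.4 Notations and linearization

The symbols $\|\cdot\|$, $\|\cdot\|_2$, $\|\cdot\|_1$ denote the operator, Hilbert–Schmidt and trace norms. In Sections 2.4–5, the constants in $\lesssim$ and $O(\cdot)$ are absolute. We write $\operatorname{neg}S$ for the number of negative eigenvalues of $S$.

To prove Theorem 2.2, we may assume that $p,n$ are finite and that $A,B$ are invertible. Indeed, approximate $A,B$ in trace norm by matrices of this kind. Since $\beta\ne0$, the solution of (2.1) persists and $\varrho,N,\beta$ converge. The singular values converge in probability, and a diagonal argument completes the reduction.

Replacing $(A,B)$ by $(cA,B/c)$ preserves $Y$ and turns $(m_1,m_2)$ into $(cm_1,m_2/c)$. We may therefore also assume that
$$\operatorname{Im}m_1=\operatorname{Im}m_2=\nu:=\sqrt N .$$
We use the parameters
$$\kappa=N_*^{2\varepsilon},\quad K_0=\kappa^{20},\quad K=\kappa^{40},\quad K_1=K^{10},\quad \theta=N_*^{-0.9},\quad\psi=N_*^{-1/3},$$
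$$\ell=K_1/\nu,\qquad \tau=K/N,\qquad t_0=1-\tau .$$
Thus $\log N\lesssim\sqrt\kappa$ and $K_1\le N_*^{0.001}$, and the non-Gaussian entries are bounded by $\kappa/2$.

Let $P_1,P_2$ be the coordinate projections of $\mathbb R^p\oplus\mathbb R^n$, and let $J=P_1-P_2$. The letters $i$ and $\mu$ index the two blocks, and $b$ indexes all coordinates. For a matrix $Z$ and a vector $v\in\mathbb C^2$, put
$$\langle Z\rangle=(\operatorname{Tr}P_1Z,\operatorname{Tr}P_2Z),\qquad \hat v=v_2P_1+v_1P_2 .$$
Define
$$\mathcal X=\begin{pmatrix}0&X\\X^{\mathsf T}&0\end{pmatrix},\qquad M=-s\begin{pmatrix}A^{-1}&0\\0&B^{-1}\end{pmatrix},\qquad \Pi=(M-\hat m)^{-1}.$$
Then (2.1) reads $\langle\Pi\rangle=m$. We write $M_a,\Pi_a$ for the diagonal blocks, and set $\sigma=-\operatorname{Re}(m_1+m_2)$ and $D=-M/\sigma$.

**Lemma 2.5.** *We have $\beta\le2$, $\|\Pi\|\le1/\nu$ and $\varrho=2\nu\sigma/\pi\ge N_*/\pi$. Moreover,*
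$$\|\Pi_a\|_2^2=\operatorname{Tr}(P_aD|\Pi|^2)=1,\qquad \|D\Pi\|\le \frac4{\beta\nu}.$$

*Proof.* The bound on $\|\Pi\|$ and the formula for $\varrho$ are immediate. The imaginary part of (2.1) gives $\|\Pi_a\|_2=1$, and hence $\beta\le2$.

Since $M\Pi=1+\hat m\Pi$, we have $\operatorname{Tr}M_1|\Pi_1|^2=\bar m_1+m_2=-\sigma$, and likewise for the second block. As $M<0$, it follows that $\sigma>0$ and
$$|m_1+m_2\operatorname{Tr}\Pi_1^2|=|\operatorname{Tr}M_1\Pi_1^2|\le\sigma .$$
The same bound holds with $1$ and $2$ exchanged. Elimination gives $\nu\le|m_a|\le2\sigma/\beta$. This implies the lower bound on $\varrho$ and, through $M\Pi=1+\hat m\Pi$, the bound on $D\Pi$. ∎

Consider the pencil
$$L(u)=M+\mathcal X-uD .$$
It is congruent to the linearization of $Y$ minus $s(1+u/\sigma)$. Hence, for $-\sigma<u<u'$,
$$\#\Big\{j:\ \tfrac{2\nu}\pi u\le\varrho(s_j/s-1)<\tfrac{2\nu}{\pi}u'\Big\}=\operatorname{neg}L(u')-\operatorname{neg}L(u).\tag{2.3}$$

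### 2.5 Main estimates: resolvent flows

**Lemma 2.6.** *Each entry has the law of the terminal value of a martingale $(x(t))_{0\le t\le1}$ that starts at $0$, has predictable quadratic variation $t$, and has jumps bounded by $\kappa$.*

We take independent martingales of this kind for all entries. They define a process $\mathcal X_t$ with filtration $\mathcal F_t$. Given an invertible complex symmetric matrix $\Pi'$, put $m'=\langle\Pi'\rangle$. The *flow started from $\Pi'$* is
$$H_t=(\Pi')^{-1}+\mathcal X_t+t\,\hat m',\qquad G_t=H_t^{-1}.$$

Call a triple $(t_1,z,V)$ *admissible* if $t_1\in\{t_0,1\}$, the point $z$ belongs to
$$\mathbf D=\{z:\ |z|\le2\ell,\ \operatorname{Im}z\ge K_0/\nu\},$$
and $V$ equals $uJ$ or $u(D-1)$ for some real $u$ with $|u|\le\kappa/\nu$.

**Lemma 2.7.** *For each admissible triple there is $m'\in\mathbb C^2$, with $|m'_a-m_a|\le\theta\nu$, such that*
$$\Pi'=\big(M-V-z-(1-t_1)\operatorname{Re}\hat m-t_1\hat m'\big)^{-1}$$
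*satisfies $\langle\Pi'\rangle=m'$ and $\|\Pi'\Pi^{-1}-1\|\lesssim\theta$.*

For the flow started from this matrix, set $\eta_t=\operatorname{Im}z+(t_1-t)\nu$. Then
$$H_{t_1}=M+\mathcal X_{t_1}-(1-t_1)\operatorname{Re}\hat m-V-z,$$
$$-\operatorname{Im}H_t=\operatorname{Im}z+(t_1-t)\operatorname{Im}\hat m'=(1+O(\theta))\,\eta_t .\tag{2.4}$$

The proof of Theorem 2.2 rests on two estimates. The first is a local law that is free of the dimensions.

**Theorem 2.8.** *For each admissible triple, with probability at least $1-N_*^{-1}$, the following hold for all $t\le t_1$:*
$$\max_a|\langle G_t\rangle_a-m_a'|<\frac{\kappa^3}{\eta_t},\qquad \max_b\operatorname{Im}(G_t)_{bb}<\frac4\nu,\qquad\|\operatorname{diag}G_t\|_2<2 .\tag{2.5}$$

The second says that the perturbations $V$ have almost no effect on the resolvent.

**Theorem 2.9.** *Let $z=\mathrm iK/\nu$. Let $G_t$ and $G'_t$ be the flows of the admissible triples $(t_1,z,0)$ and $(t_1,z,V)$. With probability $1-o(1)$,*
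$$\sup_{t\le t_1}\eta_t\|G_t'-G_t\|\le2\psi .$$

## 3. Proof of Theorem 2.8

### 3.1 Construction of the flows

*Proof of Lemma 2.6.* For a Gaussian entry, use Brownian motion. The standardized laws on $[-\kappa/2,\kappa/2]$ form a compact convex set whose extreme points have two or three atoms. By Choquet's theorem, we may choose an extreme point at time $0$ and treat only those laws.

For atoms $a_j<a_k$, let $c=(a_j+a_k)/2$ and $v(t)=t-1+(a_k-a_j)^2/4$. The zero set of
$$q_{jk}(t,x)=(x-a_j)(x-a_k)+1-t$$
is the parabola $x=c\pm\sqrt{v(t)}$. On it, run the process $c+\sqrt v\,\xi(\log v)$. Here $\xi=\pm1$ changes sign at rate $1/4$, and is stationary if $v$ starts from $0$. This is the parabolic martingale of [Em]. Its drift is $\xi/(2\sqrt v)-2\xi\sqrt v/(4v)=0$, and its variance rate is $4v/(4v)=1$. Its jumps are at most $a_k-a_j$, and it ends in $\{a_j,a_k\}$.

For a two-atom law, $q_{12}(0,0)=0$, and we start on the parabola. For three atoms $a_1<a_2<a_3$, taking expectations shows that $q_{13}<0$, $q_{12}>0$ and $q_{23}>0$ at $(0,0)$. These inequalities are incompatible at $t=1$. Run Brownian motion until it meets one of the three parabolas, and then follow that parabola. The terminal law is supported on the three atoms and has mean $0$ and variance $1$. These properties determine it. ∎

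*Proof of Lemma 2.7.* All matrices in this proof commute. Lemma 2.5 gives
$$\|V\Pi\|\lesssim\kappa/N_*,\qquad\operatorname{Tr}|V||\Pi|^2\lesssim\kappa/\nu,\qquad \operatorname{Tr}V|\Pi|^2=0 .\tag{3.1}$$
The functions $f_a(w)=\operatorname{Tr}(M_a-w)^{-1}$ map $\mathbb C_+$ to itself. The composition $f=f_1\circ f_2$ fixes $m_1$, and $|1-f'(m_1)|=\beta$.

In the disc coordinate $\zeta=(w-m_1)/(w-\bar m_1)$, Schwarz's lemma writes $f$ as $\zeta g(\zeta)$ with $|g|\le1$. Since $1-g$ has non-negative real part, $|1-g(\zeta)|\ge\beta/3$ for $|\zeta|\le1/2$. Therefore
$$|f(w)-w|\gtrsim\beta|w-m_1|\qquad\text{for }|w-m_1|\le\nu/10 .$$

The equations for $m'$ replace $f_1$ by
$$\tilde f_1(w)=\operatorname{Tr}\big(M_1-V_1-z-(1-t_1)\operatorname{Re}m_2-t_1w\big)^{-1},$$
and $f_2$ by the analogous $\tilde f_2$. For $|w-m_2|\le\nu/2$ we have $|(M_1-w)^{-1}|\le2|\Pi_1|$. Thus $|f_1'|\le4$ there, and $|\tilde f_1-f_1|\lesssim\ell$ by (3.1). The same holds for the second block.

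By Rouché's theorem, $\tilde f_1\circ\tilde f_2$ has a fixed point $m_1'$ within distance $O(\ell/\beta)=O(\nu K_1/N_*)$ of $m_1$. Put $m_2'=\tilde f_2(m_1')$. The last assertion follows from (3.1). ∎

### 3.2 Main tools

For each entry, let $\varpi_{i\mu}$ be the following predictable measure on $[-\kappa,\kappa]$. Its atom at $0$ is the rate of the continuous quadratic variation. Away from $0$, it is $y^2$ times the jump intensity. By Lemma 2.6 it is a probability measure. We write
$$\mathbb S[\,\cdot\,]=\sum_{i,\mu}\int\cdot\ \varpi_{i\mu}(\mathrm dy).$$
In particular, $\mathbb S$ is the plain sum on quantities that do not depend on $y$.

Let $\delta f$ be the increment of a smooth function $f$ when $x_{i\mu}$ increases by $y$. By Itô's formula, $f$ has drift $\partial_tf+\mathbb S[y^{-2}(\delta f-y\partial_{i\mu}f)]$. The predictable quadratic variation of its martingale part has derivative $\mathbb S[|\delta f/y|^2]$, which we call the *rate* of $f$.

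We use two standard bounds. The first is Burkholder's inequality for a martingale $\mathcal M$ started at $0$ in a Hilbert space (see [Pi]). For $q\ge2$,
$$\big\|\sup|\mathcal M|\big\|_{L^q}\le C_q\Big(\Big\|\big(\textstyle\int\text{rate}\big)^{1/2}\Big\|_{L^q}+\big\|\text{largest jump}\big\|_{L^q}\Big).\tag{3.2}$$
For the second, let $f\ge0$ have drift at most $a_tf$, rate at most $a_tf^2$ and jumps at most $f/\kappa$, up to a stopping time $T$. Suppose that $\int a_t\,\mathrm dt\le\kappa^{-3}$. The drift of $f^\kappa$ is at most $C\kappa^2a_tf^\kappa$, so
$$\mathbb Ef_T^\kappa\le2f_0^\kappa .\tag{3.3}$$

**Lemma 3.1.** *Let $G$ be the inverse of a symmetric matrix $H_0+\mathcal X_t+t\hat v$. As long as $h:=\max_b\|Ge_b\|\le\kappa^{-3}$ and $\|\operatorname{diag}G\|_2\lesssim1$, the drift of $G$ is $G\mathcal EG$, where*
$$\mathcal E=\widehat{\langle G\rangle}-\hat v+\mathcal R,\qquad\|\mathcal R\|_2\lesssim\kappa^2\|G\|_2 .$$
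*For every matrix $Z$, we have $\mathbb S[|\operatorname{Tr}(Z\delta G)/y|^2]\lesssim\kappa^2\|GZG\|_2^2$. Moreover, $\|\delta G\|_1\lesssim\kappa h^2$ and $\|\delta G\,e_b\|\lesssim\kappa h\|Ge_b\|$.*

*Proof.* Let $\mathbf e=(e_i,e_\mu)$, let $\mathsf f=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and put $F=\mathbf e\mathsf f\mathbf e^{\mathsf T}$. The Woodbury formula gives
$$\delta G=-y\,GFG+y^2G\mathbf e\,\Omega\,\mathbf e^{\mathsf T}G.\tag{3.4}$$
With $\mathsf q=(1+yG_{i\mu})^2-y^2G_{ii}G_{\mu\mu}$, the symmetric $2\times2$ matrix $\Omega$ has entries
$$\Omega_{ii}=\frac{G_{\mu\mu}}{\mathsf q},\qquad\Omega_{\mu\mu}=\frac{G_{ii}}{\mathsf q},\qquad\Omega_{i\mu}=\frac{G_{i\mu}+y(G_{i\mu}^2-G_{ii}G_{\mu\mu})}{\mathsf q}.$$
Set $\chi_{i\mu}=|G_{i\mu}|+\kappa|G_{ii}G_{\mu\mu}|$. Then
$$|\mathsf q-1|\lesssim\kappa\chi_{i\mu},\qquad|\Omega_{i\mu}|\lesssim\chi_{i\mu}\lesssim h,\qquad\|\chi\|_2\lesssim\kappa\|G\|_2 .$$
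The drift has the stated form with $\mathcal R=\mathbb S[\mathbf e\Omega\mathbf e^{\mathsf T}]-\widehat{\langle G\rangle}$. Its entries satisfy $|\mathcal R_{i\mu}|\lesssim\chi_{i\mu}$ and
$$|\mathcal R_{ii}|\lesssim\kappa\sum_\mu|G_{\mu\mu}|\chi_{i\mu}\lesssim\kappa\Big(\sum_\mu\chi_{i\mu}^2\Big)^{1/2},$$
and similarly for $\mathcal R_{\mu\mu}$. The other entries vanish. This proves the bound on $\mathcal R$.

With $Z'=GZG$, (3.4) gives
$$|\operatorname{Tr}(Z\delta G)/y|\lesssim|Z'_{i\mu}|+|Z'_{\mu i}|+\kappa|Z'_{ii}G_{\mu\mu}|+\kappa|Z'_{\mu\mu}G_{ii}| .$$
Squaring and summing proves the rate bound. The jump bounds follow directly from (3.4). ∎

### 3.3 Averaged and entrywise estimation

Put $k=\nu\eta_t\in[K_0,2N]$. All time integrals below are evaluated using
$$k\eta^{-2}\,\mathrm dt=-\mathrm d\log\eta .$$
Let $T$ be the first time at which (2.5) fails. Before $T$, (2.4) and Ward's identity $\operatorname{Im}G=G^*(-\operatorname{Im}H)G$ give
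$$\|GP_a\|_2^2=\frac k{\eta^2}\big(1+O(k^{-1/2}+\theta)\big),\quad\|G\|\lesssim\frac1\eta,\quad h\lesssim\frac1{\sqrt k},\quad\|\mathcal E\|\lesssim\frac{\kappa^2\sqrt k}\eta .\tag{3.5}$$
The relative error in the first formula has bounded integral against $\mathrm d\log\eta$. Hence Gronwall's inequality gives, for $\phi\ge0$,
$$\phi_t\le\frac c{\eta_t}+\int_0^t\frac k{\eta^2}\big(1+O(k^{-1/2}+\theta)\big)\phi\quad\Longrightarrow\quad\phi_t\lesssim\frac{c\log N}{\eta_t}.\tag{3.6}$$

*The averaged bound.* Let $\phi=\max_a|\langle G\rangle_a-m_a'|$, which vanishes at $t=0$. Since $G$ is symmetric, the drift of $\langle G\rangle_a$ has modulus at most
$$\|GP_a\|_2^2\,\phi+\|G\|\|\mathcal R\|_2\|G\|_2=\|GP_a\|_2^2\,\phi+O(\kappa^2k/\eta^3).$$
The last term integrates to $O(\kappa^2/\eta_t)$. The rate is $O(\kappa^2k/\eta^4)$, with integral $O(\kappa^2/\eta_t^2)$, and the jumps are $O(\kappa/\eta)$.

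Apply (3.2), with a large fixed $q$, at each of the $O(\log N)$ dyadic values of $\eta$. With probability at least $1-N_*^{-2}$, the stopped martingale part stays below $\kappa^2/\eta_t$. By (3.6), $\phi\lesssim\kappa^2\log N/\eta$ up to and including time $T$. This is $o(\kappa^3/\eta)$.

*The imaginary parts.* For $f=\operatorname{Im}G_{bb}$, Ward's identity gives $\|Ge_b\|^2\asymp f/\eta$. By Lemma 3.1, the bound (3.3) applies with $a_t=C\kappa^2\sqrt k/\eta^2$. Initially $f\le2/\nu$, and the sum of these values over $b$ is $O(\nu)$. Markov's inequality, summed over $b$, shows that the second bound fails at $T$ with probability $O(N2^{-\kappa})$.

*The diagonal.* The vector $\operatorname{diag}G$ starts with norm at most $\sqrt2+o(1)$. Its drift has norm at most $\|\mathcal E\|h\|G\|_2\lesssim\kappa^2\sqrt k/\eta^2$. Its rate is $O(\kappa^2h^2\|G\|_2^2)=O(\kappa^2/\eta^2)$, and its jumps are $O(\kappa/k)$. By (3.2), it moves by $o(1)$ with probability at least $1-N_*^{-2}$.

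Thus $T>t_1$ with the required probability. ∎

## 4. Proof of Theorem 2.9

### 4.1 Preliminaries

For $c\in\mathbb C\setminus\{0\}$, let $\Gamma=cP_1+c^{-1}P_2$. Since $\Gamma\mathcal X_t\Gamma=\mathcal X_t$, the process $\Gamma G_t\Gamma$ is again a flow. We call this operation a *rescaling*. If $c=1+O(\theta)$, it preserves (3.5) and changes $\eta G$ by $O(\theta)$ in operator norm. It therefore suffices to compare two such rescalings of the given flows.

Let $\Pi^0,m^0$ and $\Pi',m'$ be the initial data of the two flows. Set
$$o_a=\operatorname{Tr}(\Pi_a^{0*}\Pi_a'),\qquad v_a=\operatorname{Tr}(\Pi_a^{0*}V_a\Pi_a'),\qquad \mathsf m_a=m_a'-\overline{m_a^0}=2\mathrm i\nu(1+O(\theta)).$$
The resolvent identity gives $o_1=(\mathsf m_1-v_1)/(2z+t_1\mathsf m_2)$, and symmetrically for $o_2$. By (3.1), $|v_a|\lesssim\kappa/\nu$ and $|v_1+v_2|\lesssim\theta\kappa/\nu$. With $c_0=(t_1+\tau)^{-1}$, we obtain
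$$o_1o_2=\prod_a\frac{1-v_a/\mathsf m_a}{t_1+2z/\mathsf m_a}=c_0^2+O(\theta\tau).$$
Similarly,
$$\|\Pi_1'\|_2^2\|\Pi_2'\|_2^2=\prod_a\frac{\operatorname{Im}m_a'}{\operatorname{Im}z+t_1\operatorname{Im}m_a'}=c_0^2+O(\theta\tau).$$
Both products are invariant under rescalings.

Rescale the first flow with a real $c$ so that $\operatorname{Im}m^0_1=\operatorname{Im}m_2^0=:\nu^0$. Then $\|\Pi_a^0\|_2^2=c_0+O(\theta\tau)$. Next, rescale the second flow with a complex $c$ so that $o_1=o_2=c_0+O(\theta\tau)$. Both values of $c$ are $1+O(\theta)$.

By Cauchy–Schwarz, $\|\Pi_a'\|_2^2\ge c_0-O(\theta\tau)$. The second product then gives the matching upper bound. For the rescaled flows, define
$$\Delta=G'-G,\qquad\xi=\langle\Delta\rangle-(m'-m^0),\qquad\omega=\operatorname{Tr}(G^*\Delta).$$
We have shown that at time $0$,
$$\xi=0,\qquad\eta^2\big(\|\Delta\|_2^2+|\omega|\big)\lesssim\theta K=o(\psi^2).\tag{4.1}$$

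For the rest of this section, define $\eta$ and $k$ with $\nu^0$ in place of $\nu$. This changes them by factors $1+O(\theta)$. The first flow now satisfies $-\operatorname{Im}H_t=\eta_t+O(\theta K/\nu)$. So, as long as (2.5) holds for the original flow,
$$\|GP_a\|_2^2=\frac k{\eta^2}\big(1+O(k^{-1/2})\big).\tag{4.2}$$

Let $T$ be the first time at which (2.5) fails for one of the original flows, or one of the following fails:
$$\|\Delta\|_2<\frac\psi\eta,\qquad\max_a|\xi_a|<\frac{\kappa^3\psi}\eta,\qquad|\omega|<\frac{\kappa^4\psi}{\eta^2}.\tag{4.3}$$
We must show that $\mathbb P(T\le t_1)=o(1)$. All estimates below are made before $T$.

### 4.2 The equation for the difference

We have $\Delta=G(H-H')G'$, and $H-H'$ is deterministic. Applying (3.4) to both factors gives
$$\delta\Delta=-y(GF\Delta+\Delta FG')+y^2\big(G\mathbf e\Omega\mathbf e^{\mathsf T}\Delta+\Delta\mathbf e\Omega'\mathbf e^{\mathsf T}G'+G\mathbf e\Upsilon\mathbf e^{\mathsf T}G'\big),\tag{4.4}$$
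where $\Upsilon=(\mathsf f-y\Omega)\,\mathbf e^{\mathsf T}\Delta\mathbf e\,(\mathsf f-y\Omega')$.

Let $g_b=|G_{bb}|+|G'_{bb}|$, and let $\chi$ and $h$ now denote the sums of these quantities over the two flows. Multiplying out,
$$|\Upsilon_{ii}-\Delta_{\mu\mu}|\lesssim\kappa\chi_{i\mu}|\Delta_{\mu\mu}|+\kappa g_\mu|\Delta_{i\mu}|+\kappa^2g_\mu^2|\Delta_{ii}|,$$
$$|\Upsilon_{i\mu}|\lesssim|\Delta_{i\mu}|+\kappa g_\mu|\Delta_{ii}|+\kappa g_i|\Delta_{\mu\mu}|,$$
and symmetrically with $i$ and $\mu$ exchanged.

Put $\mathcal R_\Delta=\mathbb S[\mathbf e\Upsilon\mathbf e^{\mathsf T}]-\widehat{\langle\Delta\rangle}$. By Cauchy–Schwarz, each diagonal entry of $\mathcal R_\Delta$ is $O(\kappa^2\|\Delta\|_2)$. So is the Hilbert–Schmidt norm of its off-diagonal part. Hence $\|\mathcal R_\Delta\|\lesssim\kappa^2\psi/\eta$.

The drift of $\Delta$ equals $G\hat\xi G'+\mathcal D$, where $\mathcal D=G\mathcal E\Delta+\Delta\mathcal E'G'+G\mathcal R_\Delta G'$. By (3.5),
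$$\|\mathcal D\|_1\lesssim\kappa^2k\psi/\eta^3,\qquad\|\mathcal D\|_2\lesssim\kappa^2\sqrt k\,\psi/\eta^3.\tag{4.5}$$
The term $G\hat\xi G'$ obeys the same bounds with $\kappa^3$ in place of $\kappa^2$.

Next put $\gamma_b=\|Ge_b\|+\|G'e_b\|$ and $d_b=\|\Delta e_b\|$. By the entry bounds above, the coefficient of $y^2$ in (3.4) has trace norm $O(h\gamma_i\gamma_\mu)$. The coefficient of $y^2$ in (4.4) has trace norm $O(h\gamma_id_\mu+h\gamma_\mu d_i)$. Also $\|\Delta F\Delta\|_1\le2d_id_\mu$. Consequently,
$$\begin{aligned}\delta G/y&=-GFG+r^0,&\mathbb S\|r^0\|_1^2&\lesssim\kappa^2k/\eta^4,\\ \delta\Delta/y&=-GF\Delta-\Delta FG+r^1,\qquad&\mathbb S\|r^1\|_1^2&\lesssim\kappa^2\psi^2/\eta^4.\end{aligned}\tag{4.6}$$
We evaluate the main terms with
$$\sum_{i,\mu}\operatorname{Tr}(FZFZ')=\langle Z\rangle_1\langle Z'\rangle_2+\langle Z\rangle_2\langle Z'\rangle_1+O(\|Z\|_2\|Z'\|_2).\tag{4.7}$$
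In particular, $\sum\|GFG\|_2^2\lesssim k^2/\eta^4$ and $\sum\|GF\Delta\|_2^2\lesssim k\psi^2/\eta^4$.

### 4.3 Estimation of $\xi$, $\omega$ and $\Delta$

*Estimate of $\xi$.* The drift of $\xi_a$ has modulus at most
$$\|GP_a\|_2\|G'P_a\|_2\max_{a'}|\xi_{a'}|+\|\mathcal D\|_1 .$$
By (4.6), its rate is $O(\kappa^2\psi^2/\eta^4)$, with integral $O(\kappa^2\psi^2/(k\eta^2))$. Doob's inequality on dyadic scales bounds the martingale part by $\psi/\eta$, with probability $1-O(\kappa^2/K)$. By (3.6) and (4.5), $|\xi_a|\lesssim\kappa^2\psi\log N/\eta$. This improves (4.3).

*Estimate of $\omega$.* The drifts of $G$ and $\Delta$ contribute $O(\kappa^3k\psi/\eta^4)$. By (4.6) and Cauchy–Schwarz, their covariation contributes
$$\sum_{i,\mu}\Big[\operatorname{Tr}(FG^*GF\Delta G^*)+\operatorname{Tr}(FG^*\Delta FGG^*)\Big]+O\Big(\frac{\kappa k\psi}{\eta^4}\Big)=\frac{2k}{\eta^2}\,\omega+O\Big(\frac{\kappa k\psi}{\eta^4}\Big).$$
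Here we used (4.7) and (4.2). Since $\mathrm d\eta^2/\mathrm dt=-2k$, the drift of $\eta^2\omega$ is $O(\kappa^3\psi k/\eta^2)$.

The increment of $\omega$ is $\operatorname{Tr}(\delta G^*\Delta+G^*\delta\Delta+\delta G^*\delta\Delta)$. Each term has rate $O(\kappa^2\psi^2/\eta^6)$. For the first, this follows from Lemma 3.1, and for the second from (4.6). For the third, use (4.6), $\|\delta G\|_2\lesssim\kappa/k$ and $\eta^2\lesssim k$.

Thus the martingale part of $\eta^2\omega$ has variance $O(\kappa^2\psi^2/K)$. With probability $1-o(1)$, we get $\eta^2|\omega|\lesssim\kappa^3\psi\log N$ up to time $T$. This also improves (4.3).

*Estimate of $\Delta$.* The drift of $\|\Delta\|_2^2$ is
$$\sum_{i,\mu}\|GF\Delta+\Delta FG\|_2^2+O\big(\kappa^3\sqrt k\,\psi^2/\eta^4\big).$$
Let $\omega_a=\langle G^*\Delta\rangle_a$. Since $G$ and $\Delta$ are symmetric, $\langle G\Delta^*\rangle_a=\bar\omega_a$. By (4.7) and (4.2), the sum equals
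$$\frac{2k}{\eta^2}\|\Delta\|_2^2+4\operatorname{Re}(\omega_1\bar\omega_2)$$
up to an error of the same order. We have not estimated $\omega_1$ and $\omega_2$ separately, but their difference enters with a favourable sign:
$$4\operatorname{Re}(\omega_1\bar\omega_2)=|\omega|^2-|\omega_1-\omega_2|^2\le\kappa^8\psi^2/\eta^4\le\sqrt k\,\psi^2/\eta^4 .$$
Hence the drift of $\eta^2\|\Delta\|_2^2$ is at most $C\kappa^3\psi^2\sqrt k/\eta^2$, whose integral is $O(\kappa^3K^{-1/2}\psi^2)$.

Together with (4.1), this shows that $\eta^2\|\Delta\|_2^2$ has expectation $o(\psi^2)$ at time $T\wedge t_1$. By Markov's inequality, the first bound in (4.3) fails at $T$ with probability $o(1)$. Theorem 2.8 excludes the remaining way of stopping. ∎

## 5. Proof of Theorem 2.2

### 5.1 Reduction to a small matrix

Let $H^\circ=M+\mathcal X_{t_0}-\tau\operatorname{Re}\hat m$ and $G^\circ(z)=(H^\circ-z)^{-1}$. Apply Theorem 2.8 on a $\nu^{-1}$-net of $\mathbf D$ containing $\mathrm i\ell$, and use $|\partial_z\langle G^\circ\rangle_a|\le\operatorname{Im}\langle G^\circ\rangle_a/\operatorname{Im}z$. With probability $1-o(1)$,
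$$\langle G^\circ(z)\rangle=m+o(\nu)\ \text{ on }\mathbf D,\qquad\max_b\operatorname{Im}G^\circ_{bb}(\mathrm i\ell)\le\frac4\nu,\qquad\|\operatorname{diag}G^\circ(\mathrm i\ell)\|_2\le2.\tag{5.1}$$

Let $\Lambda$ be the $r\times r$ diagonal matrix of the eigenvalues of $H^\circ$ in $[-\ell,\ell]$. Let the columns of $W$ be corresponding orthonormal eigenvectors. For $|\operatorname{Re}z|\le\ell/2$, the other eigenvalues contribute $O(\nu\operatorname{Im}z/\ell)$ to $\operatorname{Im}\operatorname{Tr}G^\circ(z)$. Hence, for such $z\in\mathbf D$,
$$\operatorname{Im}\operatorname{Tr}(\Lambda-z)^{-1}=2\nu\big(1+o(1)+O(\operatorname{Im}z/\ell)\big).\tag{5.2}$$
In particular, $r\asymp K_1$. With probability $1-o(1)$, we also have
$$\max_b\|W^{\mathsf T}e_b\|^2\le8K_1/N,\qquad\|W^{\mathsf T}JW\|\le N_*^{-0.3}.\tag{5.3}$$
The first bound follows from (5.1). For the second, apply Theorem 2.9 with $t_1=t_0$ and $V=J/\nu$. At time $t_0$ we have $GJG=\nu(G'-G)(1-JG/\nu)$. Therefore $\|GJG\|\le4\psi N/K$, and $\|W^{\mathsf T}JW\|\le8\psi K_1^2/K$.

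Until the end of Section 5.2 we condition on $\mathcal F_{t_0}$, on the event where these bounds hold. Define
$$\mathcal Z_t=\mathcal X_{t_0+t}-\mathcal X_{t_0},\qquad\gamma=\kappa K/\nu,\qquad\Phi=(|\Lambda|+\gamma)^{-1/2}.$$
Dyadic counting with (5.1) gives $\|\Phi\|_2^2\lesssim\nu\log N$. Let $n_0$ be the number of eigenvalues of $H^\circ$ below $-\ell$.

**Lemma 5.1.** *There is an $\mathcal F_{t_0}$-measurable $v\in\mathbb R^2$, with $|v|\lesssim\nu$, that has the following property. For each real $u$ with $|u|\le\kappa/\nu$, with probability $1-o(1)$,*
$$\operatorname{neg}(L(0)-u)=n_0+\operatorname{neg}\big(\Lambda+W^{\mathsf T}(\mathcal Z_\tau-\tau\hat v)W-u+\mathsf E\big)$$
*for a symmetric matrix $\mathsf E$ with $\|\Phi\mathsf E\Phi\|\le\kappa K^{-2}$.*

*Proof.* For $t\le\tau$, let $H_t=H^\circ-u+\mathcal Z_t+t\operatorname{Re}\hat m$. Then $H_\tau=L(0)-u$. Write
$$\begin{pmatrix}H_t&W\\W^{\mathsf T}&0\end{pmatrix}^{-1}=\begin{pmatrix}R&U\\U^{\mathsf T}&-\mathsf H\end{pmatrix}.$$
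Here $R$ inverts the compression of $H_t$ to the orthogonal complement of $W$, and $\mathsf H$ is the Schur complement of that compression. Initially $U=W$ and $\mathsf H=\Lambda-u$.

*Initial values.* For real $x$,
$$\Big|\frac{\mathbf 1_{|x|>\ell}}{x-u}-\frac x{x^2+\ell^2}\Big|\lesssim\frac\ell{x^2+\ell^2}.$$
Together with (5.1), this gives
$$\|R_0\|_2\lesssim\nu K^{-5},\quad\max_b\|R_0e_b\|\le C_0K^{-5},\quad\|\operatorname{diag}R_0\|_2\lesssim1,\quad|\langle R_0\rangle-\operatorname{Re}m|\lesssim\nu .$$
Let $v$ be the value of $\langle R_0\rangle-\operatorname{Re}m$ at $u=0$. Changing $u$ changes this quantity by $O(\kappa\nu/K_1)$.

*The complement barely moves.* Stop at the first time $T$ at which one of the following fails:
$$\|R-R_0\|_2<\nu K^{-5},\qquad\max_b\|Re_b\|<2C_0K^{-5},$$
$$\|\operatorname{diag}(R-R_0)\|_2<1,\qquad|\langle R-R_0\rangle|<\nu K^{-3}.$$
Formula (3.4) applies to the bordered inverse, with $\Omega$ computed from $R$. The proof of Lemma 3.1 shows that $R$, $U$ and $\mathsf H$ have drifts $R\mathcal ER$, $R\mathcal EU$ and $-U^{\mathsf T}\mathcal EU$. Before $T$,
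$$\|\mathcal E-\hat v\|\lesssim\nu K^{-3}.$$

By the same proof, each column $\mathbf y$ of $R$ or $U$ has drift $O(NK^{-5}\|\mathbf y\|)$, rate $O(\kappa^2NK^{-10}\|\mathbf y\|^2)$ and jumps $O(\kappa K^{-5}\|\mathbf y\|)$. Recall that $\tau=K/N$. After localization, (3.2) gives, for fixed $q$,
$$\Big\|\sup_{t\le T\wedge\tau}\|\mathbf y_t-\mathbf y_0\|\Big\|_{L^q}\le C_qK^{-4}\|\mathbf y_0\|.\tag{5.4}$$

Each stopping condition now fails with probability $o(1)$:

- For the first, sum the square of (5.4), with $q=2$, over the columns of $R$.
- For the second, apply (3.3) to $\|Re_b\|^2$ and sum over $b$. The probability is $O(N4^{-\kappa})$.
- For the third, $\operatorname{diag}R$ has total drift $O(K^{-9})$ and variance $O(\kappa^2K^{-19})$.
- For the fourth, $\langle R\rangle/\nu$ obeys the same two bounds.

So $T>\tau$ with probability $1-o(1)$. On this event the compression stays invertible, including along the segments that fill its jumps, since $\mathsf q\ne0$ there. It therefore keeps $n_0$ negative eigenvalues. By additivity of inertia, $\operatorname{neg}H_\tau=n_0+\operatorname{neg}\mathsf H_\tau$.

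*The Schur complement.* Let $\mathsf E$ be the value of $\mathsf H_t-\Lambda+u-W^{\mathsf T}(\mathcal Z_t-t\hat v)W$ at time $T\wedge\tau$. By (5.4), the drift of its $(j,l)$ entry is $O(\nu K^{-3})$ in $L^2$. By (3.4), the rate of this entry is at most a constant times
$$\|U_jU_l^{\mathsf T}-W_jW_l^{\mathsf T}\|_2^2+\kappa^2\big(K^{-10}\|U_j\|^2+\|U_j\|_\infty^2\big)\|U_l\|^2,$$
where subscripts denote columns. By (5.3) and (5.4), this has expectation $O(\kappa^2K^{-8})$. Hence $\mathbb E|\mathsf E_{jl}|^2\lesssim K^{-4}/N$, and
$$\mathbb E\|\Phi\mathsf E\Phi\|_2^2\lesssim K^{-4}\log^2N .$$
Markov's inequality completes the proof. ∎

### 5.2 Distribution of the small matrix

We first replace $W^{\mathsf T}\mathcal Z_\tau W$ by a GOE matrix. The entries of $\mathcal Z_\tau$ are conditionally independent and centered, with variance $\tau$. Itô's formula bounds their fourth moments by $C\kappa^2\tau$, so their third absolute moments are $O(\kappa\tau)$.

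For a real symmetric $r\times r$ matrix $Z$, (5.3) gives
$$\operatorname{Var}\operatorname{Tr}(ZW^{\mathsf T}\mathcal Z_\tau W)=4\tau\|P_1WZW^{\mathsf T}P_2\|_2^2=\tau\|Z\|_2^2\big(1+O(N_*^{-0.3})\big).$$
Up to the error term, this is the covariance of a GOE matrix $\mathsf B$ with off-diagonal variance $\tau/2$.

We use Yurinskii's coupling [Po, Chapter 10]. It states that a sum of independent centered vectors $\mathbf z_j\in\mathbb R^d$ can be coupled to within $3\delta$ of a Gaussian vector with the same covariance, with probability $1-o(1)$, whenever $d\,\delta^{-3}\sum\mathbb E|\mathbf z_j|^3\to0$.

Here $d\le r^2$, and the sum of third moments is $O(\kappa\tau r^2K_1/N)$ by (5.3). The choice $\delta=N_*^{-0.1}/\nu$ is therefore allowed. Correcting the covariance costs $O(r\sqrt\tau N_*^{-0.3})$ in $L^2$. Using (5.3) once more, we obtain, with probability $1-o(1)$,
$$\big\|W^{\mathsf T}(\mathcal Z_\tau-\tau\hat v)W-(\mathsf B-u_0)\big\|\lesssim N_*^{-0.1}/\nu,\qquad u_0:=\frac{\tau(v_1+v_2)}2=O(K/\nu).\tag{5.5}$$

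The following is the fixed-energy theorem of [LSY], stated for point processes.

**Lemma 5.2.** *Let $\mathsf V$ be a deterministic $r\times r$ diagonal matrix with $\|\mathsf V\|\le1$ and normalized Stieltjes transform $m_{\mathsf V}$. Fix $\delta>0$. Let $r^{\delta-1}\le g$, $g'\le r^{-\delta}$ and $r^\delta g\le t\le r^{-\delta}g'^2$. Suppose that $\operatorname{Im}m_{\mathsf V}(E+\mathrm i\eta)\asymp1$ for $|E|\le g'$ and $g\le\eta\le10$.*

*Let $\rho_t$ be the density of the free convolution of the spectral law of $\mathsf V$ with the semicircle law of variance $t$. Let $\lambda_j$ be the eigenvalues of $\mathsf V$ plus a GOE matrix with off-diagonal variance $t/r$. Then, for $|E|\le g'/2$, the points $r\rho_t(E)(\lambda_j-E)$ converge to $\mathrm{Sine}_1$ as $r\to\infty$.*

The lemma holds along every such sequence, and so it holds uniformly in our conditioning. Apply it with
$$\mathsf V=\Lambda/\ell,\quad g=K_1^{-0.95},\quad g'=K_1^{-0.1},\quad t=\frac{r\tau}{2\ell^2}\asymp K_1^{-0.9},\quad E=u_0/\ell .$$
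The density hypothesis follows from (5.2) for small $\eta$, and from $\|\mathsf V\|\le1$ for $\eta\asymp1$.

By subordination [Bi], $\pi\rho_t(E)=\operatorname{Im}m_{\mathsf V}(\zeta)$, where $\zeta=E+tm_{\mathsf V}(\zeta)$ and $\frac tr\operatorname{Tr}|\mathsf V-\zeta|^{-2}\le1$. This inequality gives $|\zeta-E|\le\sqrt t$. It also forces $\operatorname{Im}\zeta\ge g$, since $t\gg g$. Thus (5.2) gives $r\rho_t(E)/\ell=(1+o(1))2\nu/\pi$. We conclude that
$$\tfrac{2\nu}\pi\operatorname{spec}(\Lambda+\mathsf B-u_0)\ \Longrightarrow\ \mathrm{Sine}_1.\tag{5.6}$$

It remains to remove the errors. Fix $x\in\mathbb R$, and put $u=\pi x/(2\nu)$ and $S=\Lambda+\mathsf B-u_0-u$. Chevet's inequality gives
$$\mathbb E\|\Phi\mathsf B\Phi\|\lesssim\sqrt\tau\,\|\Phi\|\|\Phi\|_2\lesssim(\log N/\kappa)^{1/2}.$$
Together with (5.6), this shows that with probability $1-o(1)$,
$$\|\Phi(S-\Lambda)\Phi\|\le\tfrac12,\qquad\|S^{-1}\|\le\kappa\nu .$$

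Let $\mathsf G=(S+\mathrm i\gamma)^{-1}$. The diagonal entries of $\Phi(\Lambda+\mathrm i\gamma)\Phi$ have modulus at least $1/\sqrt2$, so $\|\Phi^{-1}\mathsf G\Phi^{-1}\|\le5$. Ward's identity then gives $\|\mathsf G\Phi^{-1}\|^2\le5/\gamma$. From
$$S^{-1}=\mathsf G+\mathrm i\gamma\,\mathsf G(1+\mathrm i\gamma S^{-1})\mathsf G$$
we obtain $\|\Phi^{-1}S^{-1}\Phi^{-1}\|\lesssim\kappa^2K$.

The total error $\mathsf E'$ from Lemma 5.1 and (5.5) satisfies $\|\Phi\mathsf E'\Phi\|\le2\kappa K^{-2}$. Hence $S+c\,\mathsf E'$ is invertible for all $c\in[0,1]$, and
$$\operatorname{neg}(L(0)-u)=n_0+\operatorname{neg}S$$
with probability $1-o(1)$. Neither $n_0$ nor $u_0$ depends on $u$. The joint interval counts therefore converge, and
$$\tfrac{2\nu}\pi\operatorname{spec}L(0)\ \Longrightarrow\ \mathrm{Sine}_1.\tag{5.7}$$

### 5.3 Return to the singular values

Theorem 2.9 shows that $L(u)$ and $L(0)-u$ have nearly the same spectrum near zero. Since we have no bound on $\|D\|$, an eigenvalue could still have travelled from far right to far left. The next lemma rules this out. For real symmetric matrices, put
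$$\mathrm d(S,S')=\|(S-\mathrm i)^{-1}-(S'-\mathrm i)^{-1}\| .$$

**Lemma 5.3.** *Let $\mathcal C$ be a connected set of pairs with $\mathrm d\le1/4$ that contains a pair of equal matrices. Let $(S,S')\in\mathcal C$ and $|x|\le1$. If $\min\{1,\operatorname{dist}(x,\operatorname{spec}S)\}>10\,\mathrm d(S,S')$, then $\operatorname{neg}(S-x)=\operatorname{neg}(S'-x)$.*

*Proof.* The function $\varphi(\lambda)=2\arg(\lambda-\mathrm i)$ increases from $-2\pi$ to $0$. The unitaries $\mathsf U=e^{\mathrm i\varphi(S)}$ and $\mathsf U'=e^{\mathrm i\varphi(S')}$ differ by $2\mathrm d$ in norm. Let $\mathsf A=-\mathrm i\log(\mathsf U'\mathsf U^*)$, with the principal logarithm. The quantity
$$\operatorname{Tr}\varphi(S')-\operatorname{Tr}\varphi(S)-\operatorname{Tr}\mathsf A$$
is continuous on $\mathcal C$ and lies in $2\pi\mathbb Z$. It therefore vanishes on $\mathcal C$.

The path $e^{\mathrm it\mathsf A}\mathsf U$, $0\le t\le1$, stays within $2\mathrm d$ of $\mathsf U$. By the distance assumption, $e^{\mathrm i\varphi(x)}$ is never an eigenvalue along it. Take the eigenphases in $(\varphi(x),\varphi(x)+2\pi)$. Their sum varies continuously, so its total change is $\operatorname{Tr}\mathsf A$. At the start this sum is $\operatorname{Tr}\varphi(S)+2\pi\operatorname{neg}(S-x)$, and at the end it is the same expression for $S'$. ∎

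Fix $x\in\mathbb R$, and let $u=\pi x/(2\nu)$. Apply Theorems 2.8 and 2.9 with $t_1=1$ and $V=u(D-1)$. Set
$$S_t=\operatorname{Re}H_t/\eta_t,\qquad S'_t=\operatorname{Re}H_t'/\eta_t .$$
By (2.4), $\mathrm d(S_t,S_t')\le3\psi$ for all $t$, with probability $1-o(1)$.

Fill the jumps of this path of pairs by segments. By (3.4), $\eta G$ and $\eta G'$ change by $O(\kappa h)$ along each segment. Also add the segment from $(S_0,S_0)$ to $(S_0,S_0')$, on which $\mathrm d=O(\theta)$ by Lemma 2.7. The resulting set satisfies the hypotheses of Lemma 5.3.

At $t=1$ we have $\eta_1S_1=L(0)$ and $\eta_1S_1'=L(u)+u$, with $\eta_1=K/\nu$. By (5.7), with probability $1-o(1)$, the matrix $L(0)$ has no eigenvalue within $30\psi K/\nu=o(1/\nu)$ of $u$. Lemma 5.3, applied at the point $u/\eta_1$, gives
$$\operatorname{neg}L(u)=\operatorname{neg}(L(0)-u)$$
with probability $1-o(1)$. Combining this with (2.3) and (5.7) proves Theorem 2.2. ∎

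## 6. Proof of Corollaries 2.3 and 2.4

*Proof of Corollary 2.3.* Normalize $\operatorname{Im}m_1=\operatorname{Im}m_2=\nu$. Let $\pi_i$ and $\pi'_\mu$ be the eigenvalues of $-A/(s+m_2A)$ and $-B/(s+m_1B)$. Both lists have unit Euclidean norm. By Cauchy–Schwarz,
$$\beta\ge1-\operatorname{Re}\sum_{i,\mu}(\pi_i\pi'_\mu)^2=2\sum_{i,\mu}\big(\operatorname{Im}\pi_i\pi_\mu'\big)^2\ge\frac{\pi^2\varrho^2}{2pn}.$$
Also $|m_1|\le\sqrt p$ and $|m_2|\le\sqrt n$. This gives $N\le p$ and $\varrho\lesssim\nu\sqrt{p+n}$. Therefore
$$N_*\gtrsim\frac{\varrho^4}{pn(p+n)}\gtrsim n^{4\delta}.$$

Truncating the entries at $N_*^\varepsilon$ changes each of them with probability $O(n^{-4})$, and changes its first two moments by $O(n^{-4})$. To restore these moments, replace each entry, with probability $n^{-3}$, by a suitable two-valued variable bounded by $2$. The new matrix equals $X$ with probability $1-o(1)$, and Theorem 2.2 applies to it. Finally, $s_j^2/s^2-1=(2+o(1))(s_j/s-1)$ on the microscopic scale. ∎

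*Proof of Corollary 2.4.* (i) Put $j=(c_1c_2/s^2)^\vartheta$, and substitute $m_1=sj^{\alpha_2}z_1/c_2$ and $m_2=sj^{\alpha_1}z_2/c_1$. Then $m_1m_2=jz_1z_2$. By Riemann sums, (2.1) converges, locally uniformly on $\mathbb C_+^2$, to
$$z_1=-C_1z_2^{-b_1},\qquad z_2=-C_2z_1^{-b_2},\qquad b_a=1-1/\alpha_a .$$
This system is linear in the logarithms. It has a solution with
$$\arg z_a=\frac{\pi(1-b_a)}{1-b_1b_2}\in(0,\pi),\qquad z_1z_2=-e^{\mathrm i\pi\vartheta}\big(C_1^{\alpha_1}C_2^{\alpha_2}\big)^\vartheta ,$$
and its Jacobian there is $1-b_1b_2>0$. The solution therefore persists for small $s$, with $N\asymp j$ and $\beta\to1-b_1b_2$. Theorem 2.2 applies.

By the Karhunen–Loève expansion, the Brownian sheet is the case of Gaussian entries with $\lambda_j(A)=\lambda_j(B)=\pi^{-2}(j-\frac12)^{-2}$.

(ii) We look for a solution with $m_1=m_2=m$. With $f_i=(1+se^{i/w}/m)^{-1}$, the system (2.1) becomes $m^2=-\sum f_i$. For $|m-\mathrm i\sqrt j|\le\sqrt j/10$, comparison with integrals gives
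$$\sum_if_i=j+w\log(m/\sqrt j)+o(w),\qquad\sum_if_i(1-f_i)=w+o(w).$$
Rouché's theorem yields a solution $m=\mathrm i\sqrt j\,(1+o(1))$, and then $\varrho\sim w$ and $N\sim j$. Moreover,
$$\operatorname{Tr}\frac{A^2}{(s+mA)^2}=m^{-2}\sum_if_i^2=-1+(1+o(1))\frac wj .$$
Hence $N_*\sim2w$, and Theorem 2.2 applies. ∎
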